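\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{G_{\mathbf m}}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Vilenkin partial sums without decoupling]
{Vector-valued Vilenkin partial sums without decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(\Gm\) be a Vilenkin group, bounded or not, let \(X\) be a UMD space,
and let \(1<p<\infty\). Chen and Hong recently proved that the Vilenkin
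partial-sum operators on \(L^p(\Gm;X)\) have norm at most
\(C_p\beta_{p,X}^4\). We give a short proof of their theorem, with
\(C_p=24\), from the definition of UMD and the boundedness of the Hilbert
transform. The Paley conjugation identity and a formula for the carry in a
one-digit addition reduce the problem to two sawtooth multipliers. These
are obtained by taking the Hilbert transform along a random walk. The same
multipliers give an \(\mathcal R\)-bound of optimal order for the
fine-block partial sums.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Given a sequence \(\mathbf m=(m_k)_{k\ge0}\) of integers \(m_k\ge2\),
consider the compact group \(\Gm:=\prod_{k\ge0}\mathbb Z_{m_k}\) and its
characters \((\psi_n)_{n\ge0}\), enumerated as in Section~\ref{s:basic}.
For an integrable function \(f\) with values in a Banach space \(X\), the
Vilenkin partial sums are
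\[
S_nf:=\sum_{0\le\xi<n}\widehat f(\xi)\psi_\xi,
\qquad
\widehat f(\xi):=\int_{\Gm}f(x)\overline{\psi_\xi(x)}\,dx.
\]

For scalar functions and \(1<p<\infty\), the uniform \(L^p\)-boundedness of
\(S_n\) is due to Paley~\cite{Paley} when all \(m_k=2\), to
Watari~\cite{Watari} when \(\mathbf m\) is bounded, and to
Young~\cite{Young} in general. Cl\'ement, de Pagter, Sukochev, and
Witvliet~\cite{CPSW} treated UMD-valued functions for bounded
\(\mathbf m\). Dodds, Ferleger, de Pagter, and Sukochev~\cite{DFPS} allowed
arbitrary \(\mathbf m\) when \(X\) is a noncommutative \(L^p\)-space. This
left the following question; see \cite[p.~362]{HNVW}.

\begin{problem}\label{prob}
If \(X\) is UMD and \(1<p<\infty\), is the norm of \(S_n\) on
\(L^p(\Gm;X)\) bounded independently of both \(n\) and \(\mathbf m\)?
\end{problem}

Chen and Hong~\cite[Theorem~1.2]{CH} answered it with the bound
\(C_p\beta_{p,X}^4\), where \(\beta_{p,X}\) is the UMD constant. After the
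Paley conjugation identity, they apply McConnell's decoupling
theorem~\cite{McConnell} to reach an inequality for Fourier projections of
independent functions on cyclic groups. They derive that inequality from
an estimate for multipliers of bounded variation on tori, a convolution
estimate on cyclic groups, and a sampling factorization connecting the two.

\subsection{The first main result and proof strategy}
We give a proof that keeps only the first of these ingredients. Let
\(\hbar_{p,X}\) denote the norm of the Hilbert transform on
\(L^p(\mathbb R;X)\).

\begin{theorem}\label{thm:main}
Let \(X\) be a UMD space and \(1<p<\infty\). For all \(\mathbf m\), all
\(n\ge1\), and all \(f\in L^p(\Gm;X)\),
\[
\|S_nf\|_{L^p(\Gm;X)}
\le12\,\beta_{p,X}^2\hbar_{p,X}\|f\|_{L^p(\Gm;X)}
\le24\,\beta_{p,X}^4\|f\|_{L^p(\Gm;X)}.
\]
\end{theorem}

The power of \(\beta_{p,X}\) is the same as in \cite{CH}, and we do not
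decide whether it is optimal.

The proof rests on two observations. First, after Paley conjugation,
\(S_n\) retains a frequency \(\xi\) exactly when adding its leading digit
\(\xi_k\) to the digit \(n_k\) of \(n\) produces a carry. Up to the
constant \(n_k/m_k\), the indicator of a carry is a difference of two
values of the sawtooth function. The constants contribute only a
martingale transform.

Second, the Hilbert transform taken along any path in a compact abelian
group gives a bounded Fourier multiplier on that group. If the path jumps
by a fixed element at Poisson times, then the expected symbol tends to the
sawtooth function as the rate increases. If it jumps by several elements
at widely separated rates, then each character detects only the fastest
jump on which it is nontrivial. This selects the leading digit, and no
constant depends on the orders of the elements.

Several of these ideas have precedents. The argument along a fixed path is
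the transference method of Calder\'on~\cite{Calderon} and
Coifman--Weiss~\cite{CW}. Moving different coordinates at widely separated
speeds is a device of Bourgain~\cite{Bourgain}, which also underlies
\cite{CH}. Berkson, Gillespie, and Muhly~\cite{BGM} built spectral
projections in UMD spaces from the discrete Hilbert transform, whose symbol
is a multiple of the sawtooth function. Jump processes were used to
represent multipliers, through martingale transforms, in \cite{BB,ADP}; see
also Remark~\ref{rem:discrete}. We are not aware of an earlier use of the
Poisson average in Section~\ref{s:walk}.

\subsection{The second main result: fine-block partial sums}
Put \(M_0:=1\) and \(M_{k+1}:=m_kM_k\). The same multipliers control the
partial sums of the decomposition of \(\N\) into \(\{0\}\) and the blocks
\([jM_k,(j+1)M_k)\), \(1\le j<m_k\).

\begin{theorem}\label{thm:R}
Let \(X\) be a UMD space and \(1<p<\infty\). For all \(\mathbf m\), all
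\(k_a\ge0\) and \(1\le j_a<m_{k_a}\), and all \(h_a\in L^p(\Gm;X)\),
\(1\le a\le N\),
\[
\Big\|\sum_{a=1}^N\varepsilon_aS_{j_aM_{k_a}}h_a
\Big\|_{L^p(\Omega\times\Gm;X)}
\le8\,\hbar_{p,X}
\Big\|\sum_{a=1}^N\varepsilon_ah_a\Big\|_{L^p(\Omega\times\Gm;X)}.
\]
\end{theorem}

\begin{remark}
The operators in \cite[Theorem~1.5]{CH} are \(S_{jM_k}-S_1\). Their
\(\mathcal R\)-bound \(C_p\beta_{p,X}^5\) thus improves to
\(17\beta_{p,X}^2\). For unbounded \(\mathbf m\) the order \(\hbar_{p,X}\)
is optimal, since the Riesz projection on \(L^p(\T;X)\) has norm at most
\(\sup_{k,j}\|S_{jM_k}\|\); see the end of \cite[Section~7]{CH}.
\end{remark}

\subsection{Notation}
Banach spaces are complex and nonzero. We write \(\N=\{0,1,\dots\}\),
\(\T=\mathbb R/\mathbb Z\), and \(e(\theta):=e^{2\pi i\theta}\). Compact
groups carry their Haar probability measure, and \((\varepsilon_a)\) is a
Rademacher sequence on a probability space \(\Omega\). From now on \(p\)
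and \(X\) are fixed, \(\beta:=\beta_{p,X}\), \(\hbar:=\hbar_{p,X}\), and
\(\|\cdot\|_p\) is the \(X\)-valued \(L^p\)-norm in all the variables
present.

\section{Preliminaries}

\subsection{Vilenkin characters and martingale differences}\label{s:basic}
Expand \(\xi\in\N\) as \(\xi=\sum_k\xi_kM_k\), with digits
\(0\le\xi_k<m_k\), and set
\[
\psi_\xi(x):=\prod_{k\ge0}e(\xi_kx_k/m_k),\qquad x\in\Gm.
\]
Then \(\psi_n\psi_\xi=\psi_{n\oplus\xi}\), where \(\oplus\) adds the
\(k\)-th digits modulo \(m_k\). The operator \(E_k:=S_{M_k}\) is the
conditional expectation given \(x_0,\dots,x_{k-1}\), and
\(d_k:=E_{k+1}-E_k\) projects onto the frequencies in \([M_k,M_{k+1})\).
Hence any functions \(v_0,\dots,v_K\) such that \(v_k\) has spectrum in
\([M_k,M_{k+1})\) form a martingale difference sequence. Since
\(E_kf\to f\), polynomials are dense in \(L^p(\Gm;X)\).

\subsection{Paley conjugation identity}
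The next identity is classical; see \cite{Young,CPSW} and
\cite[Lemma~2.1]{CH}.

\begin{lemma}\label{lem:paley}
Fix \(n\ge1\), and let \(\pi_k\) be the projection onto the frequencies
\(\xi\in[M_k,M_{k+1})\) with \(\xi_k+n_k\ge m_k\). If \(g\) has spectrum in
\([0,M_{K+1})\), then
\[
S_n(\psi_ng)=\psi_n\sum_{k=0}^K\pi_kg.
\]
\end{lemma}

\begin{proof}
It suffices to take \(g=\psi_\xi\). Both sides vanish if \(\xi=0\). If
\(M_k\le\xi<M_{k+1}\), then \(k\) is the highest place at which the digits
of \(n\oplus\xi\) and \(n\) differ. So \(n\oplus\xi<n\) if and only if
\((n_k+\xi_k)\bmod m_k<n_k\), that is, if and only if
\(n_k+\xi_k\ge m_k\).
\end{proof}

\subsection{UMD property and the Hilbert transform}
The constant \(\beta\) is the least one for which
\(\|\sum_k\pm v_k\|_p\le\beta\|\sum_kv_k\|_p\) holds for all finite
\(X\)-valued martingale difference sequences and all signs. By convexity,
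and by separating real and imaginary parts,
\begin{equation}\label{eq:umd}
\Big\|\sum_kc_kv_k\Big\|_p\le2\beta\Big\|\sum_kv_k\Big\|_p,
\qquad c_k\in\mathbb C,\quad|c_k|\le1.
\end{equation}
The one substantial result that we quote is Burkholder's
theorem~\cite{Burkholder}: if \(X\) is UMD, then
\[
H\varphi(t):=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}
\frac{\varphi(s)}{t-s}\,ds
\]
is bounded on \(L^p(\mathbb R;X)\), and
\begin{equation}\label{eq:burkholder}
\hbar\le2\beta^2.
\end{equation}
For this constant see \cite[Chapter~5]{HNVW} or \cite[(1.2)]{LvN}, applied
to the real space underlying \(X\). Note also that \(\beta,\hbar\ge1\).

\section{From sawtooth multipliers to Vilenkin partial sums}

\subsection{Sawtooth multipliers}
Let \(\saw(\theta):=\frac12-\{\theta\}\) for
\(\theta\in\mathbb R\setminus\mathbb Z\), where \(\{\theta\}\) is the
fractional part. For integers \(0\le q,r<m\), the integer part of
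\((q+r+\frac12)/m\) is \(\mathbf1_{\{q+r\ge m\}}\). This gives the carry
formula
\begin{equation}\label{eq:carry}
\saw\Big(\frac{q+r+\frac12}{m}\Big)-\saw\Big(\frac{q+\frac12}{m}\Big)
=\mathbf1_{\{q+r\ge m\}}-\frac rm.
\end{equation}

Let \(\Gamma\) be a compact metrizable abelian group. A \emph{polynomial}
on \(\Gamma\) is a finite sum \(F=\sum_\chi c_\chi\chi\) over characters,
with \(c_\chi\in X\). For a scalar function \(\sigma\) on the dual group,
put \(T_\sigma F:=\sum_\chi\sigma(\chi)c_\chi\chi\).

\begin{definition}
The \emph{sawtooth symbol} \(\sigma\) of an ordered list
\(\gamma_0,\dots,\gamma_K\in\Gamma\) is defined as follows. If
\(\chi(\gamma_k)=1\) for every \(k\), then \(\sigma(\chi):=0\). Otherwise
take the largest \(k\) with \(\chi(\gamma_k)\ne1\), write
\(\chi(\gamma_k)=e(\theta)\), and set \(\sigma(\chi):=\saw(\theta)\). We
call \(T_\sigma\) the \emph{sawtooth multiplier} of the list.
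\end{definition}

\begin{theorem}\label{thm:saw}
For every sawtooth symbol \(\sigma\) and every polynomial \(F\) on
\(\Gamma\),
\[
\|T_\sigma F\|_p\le\tfrac12\hbar\|F\|_p.
\]
\end{theorem}

We prove this in Section~\ref{s:walk}, after deducing
Theorem~\ref{thm:main} from it.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By density we may assume that \(f\) is a polynomial. Put
\(g:=\overline{\psi_n}f\), and choose \(K\) so that \(g\) has spectrum in
\([0,M_{K+1})\). On \(\Gamma:=\Gm\times\T^{K+1}\) consider
\[
F(x,y):=\sum_{k=0}^Ke(y_k)\,d_kg(x).
\]
For \(\nu\in\{0,n\}\) and \(0\le k\le K\), let \(\gamma_k^\nu\in\Gamma\)
have coordinates
\[
x_k=1,\qquad y_k=\frac{\nu_k+\frac12}{m_k},
\]
and all other coordinates zero. Let \(T^\nu\) be the sawtooth multiplier of
\(\gamma_0^\nu,\dots,\gamma_K^\nu\).

Each character occurring in \(F\) has the form
\(\chi(x,y)=e(y_k)\psi_\xi(x)\) with \(M_k\le\xi<M_{k+1}\). It satisfies
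\[
\chi(\gamma_l^\nu)=1\quad(l>k),
\qquad
\chi(\gamma_k^\nu)=e\Big(\frac{\xi_k+\nu_k+\frac12}{m_k}\Big)\ne1.
\]
By \eqref{eq:carry}, the operator \(T^n-T^0\) therefore multiplies \(\chi\)
by \(\mathbf1_{\{\xi_k+n_k\ge m_k\}}-n_k/m_k\). In other words,
\[
(T^n-T^0)F=\sum_{k=0}^Ke(y_k)\,v_k(x),
\qquad
v_k:=\pi_kg-\frac{n_k}{m_k}d_kg.
\]
Both \((v_k)\) and \((d_kg)\) are martingale difference sequences, and
\(\|\sum_kd_kg\|_p=\|g-E_0g\|_p\le2\|f\|_p\). We apply \eqref{eq:umd} for
each fixed \(y\), then Theorem~\ref{thm:saw}, and then \eqref{eq:umd} once
more:
\[
\Big\|\sum_kv_k\Big\|_p
\le2\beta\|(T^n-T^0)F\|_p
\le2\beta\hbar\|F\|_p
\le8\beta^2\hbar\|f\|_p.
\]
Finally, Lemma~\ref{lem:paley} and \eqref{eq:umd} give
\[
\|S_nf\|_p
\le\Big\|\sum_kv_k\Big\|_p+\Big\|\sum_k\frac{n_k}{m_k}d_kg\Big\|_p
\le(8\beta^2\hbar+4\beta)\|f\|_p
\le12\beta^2\hbar\|f\|_p.
\]
The second inequality of the theorem follows from \eqref{eq:burkholder}.
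\end{proof}

\section{The Hilbert transform along a random walk}\label{s:walk}

We begin with a single path. Let \(Z:[0,1]\to\Gamma\) be a step function
with \(J\) jumps, and define
\begin{equation}\label{eq:path}
\sigma_Z(\chi):=\frac1\pi\int_0^1\int_0^{1-u}
\im\chi(Z_{s+u}-Z_s)\,ds\,\frac{du}{u}.
\end{equation}
For each \(u\), the integrand vanishes outside a set of \(s\) of measure at
most \(Ju\). So the double integral of its absolute value is at most \(J\).

\begin{lemma}\label{lem:path}
Every polynomial \(F\) on \(\Gamma\) satisfies
\(\|T_{\sigma_Z}F\|_p\le\frac12\hbar\|F\|_p\).
\end{lemma}

\begin{proof}
Write \(F=\sum_\chi c_\chi\chi\). Let \(\varphi_\chi(t):=\chi(Z_t)\) on
\([0,1]\) and \(\varphi_\chi:=0\) elsewhere. For fixed \(x\in\Gamma\), the
Hilbert transform of \(t\mapsto\mathbf1_{[0,1]}(t)F(x+Z_t)\) is
\[
U(x,t):=\sum_\chi c_\chi\chi(x)H\varphi_\chi(t).
\]
Integrating in \(x\) and using translation invariance, we get
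\(\|U\|_{L^p(\Gamma\times[0,1];X)}\le\hbar\|F\|_p\). By Jensen's inequality
and translation invariance again, the function
\[
x\longmapsto\int_0^1U(x-Z_t,t)\,dt
=\sum_\chi c_\chi\chi(x)\int_0^1H\varphi_\chi(t)
\overline{\varphi_\chi(t)}\,dt
\]
also has norm at most \(\hbar\|F\|_p\). This function is
\(-2iT_{\sigma_Z}F\). Indeed, the truncated Hilbert transforms converge in
\(L^2\), so pairing \((s,t)\) with \((t,s)\) yields
\[
\int_0^1H\varphi_\chi\,\overline{\varphi_\chi}\,dt
=\lim_{\delta\downarrow0}\frac1\pi
\iint_{\substack{s,t\in[0,1]\\t-s>\delta}}
\frac{\chi(Z_s-Z_t)-\chi(Z_t-Z_s)}{t-s}\,ds\,dt
=-2i\sigma_Z(\chi).\qedhere
\]
\end{proof}

It remains to choose the path at random.

\begin{proof}[Proof of Theorem~\ref{thm:saw}]
Let \(\sigma\) be the sawtooth symbol of \(\gamma_0,\dots,\gamma_K\). For
\(L>1\), take independent Poisson processes \(N_0,\dots,N_K\) with rates
\(\lambda_k:=L^{k+1}\), and put
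\[
Z_t:=\sum_{k=0}^KN_k(t)\gamma_k,
\qquad
\sigma_L(\chi):=\E\,\sigma_Z(\chi).
\]
Averaging Lemma~\ref{lem:path} gives
\(\|T_{\sigma_L}F\|_p\le\frac12\hbar\|F\|_p\). As \(F\) is a finite sum, it
suffices to show that \(\sigma_L(\chi)\to\sigma(\chi)\) for each \(\chi\)
as \(L\to\infty\).

The generating function of the Poisson distribution gives
\[
\E\,\chi(Z_{s+u}-Z_s)=e^{-uw_L},
\qquad
w_L:=\sum_{k=0}^K\lambda_k\bigl(1-\chi(\gamma_k)\bigr).
\]
Since \(\E J<\infty\), we may take the expectation inside \eqref{eq:path}:
\[
\sigma_L(\chi)=\frac1\pi\int_0^1(1-u)\,\frac{\im e^{-uw_L}}{u}\,du.
\]
If \(\chi(\gamma_k)=1\) for all \(k\), this is \(0=\sigma(\chi)\).
Otherwise let \(k\) be the largest index with \(\chi(\gamma_k)\ne1\), and
write \(\chi(\gamma_k)=e(\theta)\), \(0<\theta<1\). Then
\[
\frac{w_L}{\lambda_k}\longrightarrow1-e(\theta)=a-ib,
\qquad a:=1-\cos2\pi\theta>0,\quad b:=\sin2\pi\theta.
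\]
Substitute \(u=v/\lambda_k\). For large \(L\), the new integrand is at most
\(2e^{-av/2}\) in absolute value. By dominated convergence,
\[
\sigma_L(\chi)\longrightarrow
\frac1\pi\int_0^\infty e^{-av}\,\frac{\sin bv}{v}\,dv
=\frac1\pi\arctan\frac ba
=\frac1\pi\arctan(\cot\pi\theta)
=\frac12-\theta=\sigma(\chi).\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}\label{rem:discrete}
For a list with one element \(\gamma_0\), the operator \(-2iT_\sigma\) is
the discrete Hilbert transform
\(\frac1\pi\sum_{j\ne0}F(x-j\gamma_0)/j\). That case of
Theorem~\ref{thm:saw} also follows, by transference, from the equality of
the norms of the discrete and continuous Hilbert transforms. This equality
is due to Ba\~nuelos and Kwa\'snicki~\cite{BK} for scalar functions and to
Os\k{e}kowski and Yaroslavtsev~\cite{OY} in Banach spaces. Neither result
is used above.
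\end{remark}

\section{\texorpdfstring{$\mathcal R$}{R}-boundedness of the fine-block partial sums}

Here we use one circle variable for each summand, and four sawtooth
multipliers instead of two.

\begin{proof}[Proof of Theorem~\ref{thm:R}]
We may assume that all \(h_a\) have spectrum in \([0,M_{K+1})\), where
\(K\ge\max_ak_a\). On \(\Gamma:=\Gm\times\T^N\) put
\(F(x,y):=\sum_ae(y_a)h_a(x)\). Let \(\mathbf e_k\in\Gm\) be the \(k\)-th
unit vector. For \(t\in\T^N\), let \(t^{(k)}\) be obtained from \(t\) by
setting to zero the coordinates \(t_a\) with \(k_a\ne k\). Let \(A_t\) and
\(B_t\) be the sawtooth multipliers of the respective lists
\[
(\mathbf e_0,t^{(0)}),\dots,(\mathbf e_K,t^{(K)})
\qquad\text{and}\qquad
(\mathbf e_0,0),(0,t^{(0)}),\dots,(\mathbf e_K,0),(0,t^{(K)}).
\]
Define
\[
T:=A_{t^0}-A_{t^-}+B_{t^0}-B_{t^+},
\qquad
t_a^0:=\frac{1}{2m_{k_a}},\quad
t_a^\pm:=\frac{\frac12\pm j_a}{m_{k_a}}.
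\]

Consider a character \(\chi=e(y_a)\psi_\xi(x)\) occurring in \(F\), and
write \(k=k_a\), \(j=j_a\). If \(\xi\ge M_{k+1}\), its leading digit is in
some place \(l>k\). All four symbols then equal \(\saw(\xi_l/m_l)\) at
\(\chi\), so \(T\chi=0\). If \(\xi<M_{k+1}\), the symbols of \(A_t\) and
\(B_t\) at \(\chi\) are \(\saw(\xi_k/m_k+t_a)\) and \(\saw(t_a)\), for each
of the three choices of \(t\). By \eqref{eq:carry} with \(r=m_k-j\), the
first difference in \(T\) has symbol \(\mathbf1_{\{\xi_k<j\}}-j/m_k\),
while the second has symbol \(j/m_k\). Thus
\(T\chi=\mathbf1_{\{\xi<jM_k\}}\chi\) in both cases, and
Theorem~\ref{thm:saw} gives
\[
\Big\|\sum_ae(y_a)S_{j_aM_{k_a}}h_a\Big\|_p
=\|TF\|_p\le2\hbar\Big\|\sum_ae(y_a)h_a\Big\|_p.
\]
The sequences \((e(y_a))_a\) and \((\varepsilon_ae(y_a))_a\) have the same
distribution. By the complex contraction principle
\cite[Proposition~3.2.10]{HNVW}, replacing \(e(y_a)\) by \(\varepsilon_a\)
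therefore changes each side by a factor of at most \(2\).
\end{proof}

\end{document}
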